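\documentclass{amsart}
\usepackage{amssymb,amsthm,bm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\call}{call}
\newcommand{\U}{\mathcal U}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}

\title{The optimal growth of elimination bounds for PDEs with delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Li, Ovchinnikov, Pogudin, and Scanlon proved that a computable number of shifts and differentiations suffices to eliminate unknowns from a system of polynomial PDEs with delays. We determine how fast the optimal number grows. For $m$ derivations and $r$ unknowns of order and degree at most $s$, it is the function of level $m+3$ in the Ackermann hierarchy, evaluated at an argument proportional to $rs$, with factors depending only on $m$.

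In particular, the known tower bound for difference equations cannot be made elementary, and no primitive recursive bound holds for all $m$. We also show that testing consistency is complete for the corresponding complexity class.
\end{abstract}
\maketitle

\section{Introduction}

An effective Nullstellensatz says how many times a system must be shifted and differentiated before its inconsistency becomes visible algebraically. For difference equations, Ovchinnikov, Pogudin, and Scanlon~\cite{OPS} gave such a bound, a tower of exponentials whose height grows with the dimension of the system. Li, Ovchinnikov, Pogudin, and Scanlon then proved that a computable bound exists for ODEs with delays~\cite{LOPS1} and for PDEs with delays~\cite{LOPS2}. The last result rests on a bound for the number of components of a differential variety. That bound is obtained by a compactness argument and comes with no rate of growth.

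In the present paper, we find the rate of growth of the optimal bound for every number $m$ of derivations. It is a tower of exponentials for $m=0$, and each derivation raises it by exactly one level of the Ackermann hierarchy. To our knowledge, no non-elementary lower bound was known for any $m$. The upper bound for $m=0$ is that of~\cite{OPS}, up to constants in the height.

The upper bound starts from an idea of~\cite{OPS,LOPS1,LOPS2}: along a long partial solution, the members with the smallest Kolchin polynomial lie on finitely many varieties, and a repetition yields a solution. Explicit bounds of Ackermann type are known for PDEs without delays~\cite{GKO,GL}. Inserting them into this argument does not give the right level, because one would pay for a full differential decomposition at every step of a descending chain of Kolchin polynomials. We instead fix the coefficients of the Kolchin polynomials one at a time, starting from the top. An intersection lemma (Lemma~\ref{lem:intersection}) shows that, once the top coefficients are fixed, all further decompositions involve only the lower ones, and such decompositions are cheaper.

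For the lower bound, we construct programs that terminate from every initial state but have very long runs. Certifying a counter by means of a smaller one is a classical device of complexity theory~\cite{Stockmeyer}, and nested checks against malformed initial states go back to Hooper~\cite{Hooper}. Piecewise polynomial dynamics were encoded by difference equations in~\cite{PSW}. The additional ingredient here is that each derivation allows one unknown to store a stack whose validity can be checked.

The paper is organized as follows. Section~\ref{sec:notation} fixes the notation for the statements in Section~\ref{sec:main}. Section~\ref{sec:diff} concerns differential varieties. The upper and lower bounds are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}, respectively.

\section{Basic notions and notation}\label{sec:notation}

All fields have characteristic zero, and $\N=\{0,1,\ldots\}$.

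\begin{definition}[Differential-difference polynomials]
We follow the notation of~\cite{LOPS2}.
\begin{itemize}
\item A $\Delta$-$\sigma$-field $k$ carries commuting derivations $\Delta=\{\partial_1,\ldots,\partial_m\}$, $m\geqslant0$, and an endomorphism $\sigma$ commuting with them. Products of derivations are denoted by $\theta$.
\item For $\bm y=y_1,\ldots,y_r$, the ring $k[\bm y_\infty]$ is the polynomial ring in all $\theta\sigma^jy_i$. Its subring $k[\bm y_s]$ uses those with $\ord\theta\leqslant s$ and $j\leqslant s$.
\item The ideal $\langle F\rangle^{(B)}$ is generated by the $\theta f$ with $f\in F$ and $\ord\theta\leqslant B$. We allow $B=\infty$.
\item A system $F$ is \emph{consistent} if $1\notin\langle\sigma^i(F)\mid i\in\N\rangle^{(\infty)}$. Equivalently, it has a solution in sequences over a differential field.
\end{itemize}
\end{definition}

\begin{definition}[The optimal bound]
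Let $B(r,m,s)$ be the least $B$ such that
\begin{multline}\label{eq:elim}
\langle\sigma^i(F)\mid i\in\N\rangle^{(\infty)}\cap k[\bm x_\infty]\neq\{0\}\\
\iff\langle\sigma^i(F)\mid i\in[0,B]\rangle^{(B)}\cap k[\bm x_{B+t}]\neq\{0\}
\end{multline}
for all $\Delta$-$\sigma$-fields $k$ with $|\Delta|=m$, all $q,t\in\N$, and all $F\subset k[\bm x_t,\bm y_s]$ with $\bm x=x_1,\ldots,x_q$, $\bm y=y_1,\ldots,y_r$, and $\deg_{\bm y}F\leqslant s$.
\end{definition}

\begin{definition}[Ackermann hierarchy]
Write $f^{(n)}$ for the $n$-th iterate of $f$.
\begin{itemize}
\item Set $A_2(x)=2^x$ and $A_{k+1}(x)=A_k^{(x)}(x)$.
\item A function is called \emph{elementary} if it is bounded by a fixed iterate of $A_2$.
\item For $c\geqslant2$, we write $x\ll_k c$ if $x\leqslant A_k^{(C)}(c)$ for an absolute constant $C$. In particular, $C$ depends neither on $k$ nor on $m$.
\end{itemize}
\end{definition}

If $\varepsilon$ is elementary, $\varepsilon(c)\geqslant c$, and $C$ is large in terms of $\varepsilon$, then $C\varepsilon(c)\leqslant A_2^{(C-1)}(c)$. Hence
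\begin{equation}\label{eq:absorb}
A_k^{(C\varepsilon(c))}(c)\leqslant A_{k+1}(C\varepsilon(c))\leqslant A_{k+1}^{(C)}(c)\qquad\text{for all }k,c\geqslant2.
\end{equation}

\section{Main results}\label{sec:main}

\begin{theorem}[Optimal bound for elimination in delay PDEs]\label{thm:main}
There is an absolute constant $C$ such that, for every $m\geqslant0$:
\begin{enumerate}
\item for all $r,s\geqslant1$,
\[B(r,m,s)\leqslant A_{m+3}\bigl(C(rs+m)\bigr);\]
\item for all $r\geqslant2$ and $s\geqslant4$,
\[B(r,m,s)\geqslant A_{m+3}\bigl(\lfloor rs/C^{m+1}\rfloor\bigr).\]
\end{enumerate}
The lower bound already holds for $k=\Q$ and $q=0$, and even if arbitrarily many differentiations are allowed.
\end{theorem}

The next result shows that no other method of testing consistency is substantially faster. We use the classes of~\cite{Schmitz}. The class $\mathbf F_k$ consists of the problems decidable, on inputs of length $n$, in time $A_k(p(n))$, where $p$ is a fixed iterate of $A_{k-1}$. For $\mathbf F_\omega$, the time is $A_{p(n)}(p(n))$ with $p$ primitive recursive. Reductions may take time $p(n)$.

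\begin{theorem}[Complexity of consistency]\label{thm:complexity}
For each fixed $m$, deciding the consistency of a system over $\Q$ is $\mathbf F_{m+3}$-complete. In particular, it is \textsc{Tower}-complete for difference equations. If $m$ is part of the input, the problem is $\mathbf F_\omega$-complete, that is, \textsc{Ackermann}-complete.
\end{theorem}

The proof also gives an explicit form of the component bound of~\cite{LOPS2}.

\begin{corollary}[Number of components]\label{cor:components}
Let $c\geqslant\max(N,m,2)$. A differential variety defined by equations of order and degree at most $c$ in $N$ unknowns has $\ll_{m+2}c$ components.
\end{corollary}

We do not claim that Corollary~\ref{cor:components} is optimal, and we do not know whether the number of components has an elementary bound. For the orders of characteristic sets of the components, the bounds of~\cite{GL} are smaller than those given by our proof.

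\section{Bounds for differential varieties}\label{sec:diff}

\subsection{Preparation}

Fix an algebraically closed $\Delta$-field $K$ and a sufficiently saturated and homogeneous differentially closed field $\U\supset K$. Varieties are defined over $K$ and have their points in $\U$.

\begin{notation}
Consider differential unknowns $y_1,\ldots,y_N$.
\begin{itemize}
\item The \emph{terms} $\theta y_i$ form $N$ copies of $\N^m$. Unless stated otherwise, they are ranked by order, then by $i$, then lexicographically.
\item $J_h$ is the affine space whose coordinates are the terms of order at most $h$. The $h$-jet of $u\in\U^N$ is $u_h\in J_h$.
\item $I(u)$ is the differential ideal of $u$ over $K$, and $\Loc(u)$ is its variety. We say that $z$ \emph{specializes} to $u$ if $I(z)\subset I(u)$.
\item A term is a \emph{leader} of $u$ if its value is algebraic over $K$ and the values of the lower terms. The set of leaders is $E(u)$.
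\item For large $t$, the number of non-leaders of order at most $t$ is the Kolchin polynomial $\omega_u(t)$. It does not increase under specialization, and it decreases unless the locus stays the same.
\item A \emph{projection} is the map that forgets some of the unknowns.
\end{itemize}
\end{notation}

A set of terms has \emph{dimension at most $d$} if it has $O(t^d)$ elements of order at most $t$. Dimension $-1$ means empty, and the zero polynomial has degree $-1$.

An \emph{up-set} is a set of terms closed under differentiation. Suppose an up-set $E$ is generated in order at most $h$. Group the terms $\partial^\alpha y_i$ according to $i$ and the numbers $\min(\alpha_j,h)$. This gives $N(h+1)^m$ \emph{cones}, each a translate of a coordinate subsemigroup of $\N^m$, and each either contained in $E$ or disjoint from it. Any up-set that meets a cone of dimension $d$ contains all of it except a set of dimension at most $d-1$.

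Let $\D=\U[\partial_1,\ldots,\partial_m]$ be the ring of linear differential operators. Let $L=\D^N$, with the terms as a $\U$-basis, and let $\D_t$ and $L_t$ be the parts of order at most $t$. The \emph{leaders} of a subspace of $L$ are the highest terms of its nonzero elements. For a differential polynomial $g$, put
\[
d_ug=\sum_v\frac{\partial g}{\partial v}(u)\,v\in L .
\]
Then $d_u(\partial_ig)=\partial_id_ug$. The span $\mathcal N(u)$ of $d_uI(u)$ is the kernel of the map $L\to\U\otimes\Omega_{K\langle u\rangle/K}$. Thus, for any ranking, the leaders of $\mathcal N(u)$ are the leaders of $u$.

\begin{definition}
A system $G$ is \emph{$d$-tight at $u$} if $G(u)=0$ and the $\D$-module $\mathcal N(u)/\D\,d_uG$ has dimension at most $d$. Equivalently, $G(u)=0$ and the leaders of $u$ that are not leaders of $\D\,d_uG$ form a set of dimension at most $d$.
\end{definition}

Every system is $m$-tight at each of its zeros. Adding equations satisfied by $u$ preserves tightness.

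We use the following facts from~\cite{Heintz}: the B\'ezout inequality holds for the sum of the degrees of the components; linear projections do not increase the degree; and an irreducible variety $V$ is the zero set of polynomials of degree at most $\deg V$. We also use~\cite[Corollary~1.7]{Kollar}: if an ideal in $M$ variables is generated in degree at most $D$, with $D\geqslant3$, then it contains the $D^M$-th power of every element of its radical.

Finally, for a $K$-algebra homomorphism $\phi\colon K\{y_1,\ldots,y_N\}\to\U$, not necessarily differential, put
\[
\nu_\phi(g)=\min\{\ord\theta\mid\phi(\theta g)\neq0\}.
\]
This is the order of the Taylor series $\sum_\alpha\phi(\partial^\alpha g)X^\alpha/\alpha!$. So $\nu_\phi$ is a valuation, possibly with infinite values, and $\nu_\phi(\partial_ig)\geqslant\nu_\phi(g)-1$.

\subsection{Auxiliary bounds}

The first lemma is a bound of Dickson type, compare~\cite{McAloon,Pierce}. What matters is that its level depends on $d$ and not on $m$.

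\begin{lemma}\label{lem:window}
Let $\kappa\geqslant2$, $h_0\geqslant\max(N,m,\kappa)$, and $h_{i+1}=h_i^\kappa$. Let $E$ be an up-set, and let $E_i$ be generated by its elements of order at most $h_i$. If $E\setminus E_0$ has dimension at most $d$, where $d\geqslant0$, then $E_i=E_{i+1}$ for some $i$ with $h_{i+1}\ll_{d+2}h_0$.
\end{lemma}

\begin{proof}
We show by induction on $d$ that, if $E_0\subsetneq\ldots\subsetneq E_q$ and $E_q\setminus E_0$ has dimension at most $d$, then $h_{q+1}\leqslant A_{d+2}^{(C)}(h_0)$. The set $E_q$ meets no cone of dimension greater than $d$ outside $E_0$. If $d=0$, this gives $q\leqslant N(h_0+1)^m$, so $h_{q+1}$ is elementary in $h_0$.

If $d>0$, cut the chain each time a $d$-dimensional cone outside $E_0$ is met for the first time. There are at most $N(h_0+1)^m+1$ pieces. For a piece $E_a\subsetneq\ldots\subsetneq E_b$, the set $E_b\setminus E_a$ has dimension at most $d-1$, so $h_{b+1}\leqslant A_{d+1}^{(C)}(h_a)$. Now apply~\eqref{eq:absorb}.
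\end{proof}

The second lemma is known for differential operators with polynomial or rational coefficients~\cite{CG}. We need arbitrary coefficients. The proof adapts Dub\'e's comparison of the Hilbert functions of a submodule and of its quotient~\cite{Dube}.

\begin{lemma}\label{lem:linear}
There is an elementary function $\mu=\mu(m)$ with the following property. Let $h\geqslant1$, let $U\subset L_h$ be a subspace, and put $\lambda=(2Nh)^\mu$. Then, for any ranking, the leaders of $\D U$ are generated by the leaders of $\D_{\lambda-h}U$.
\end{lemma}

\begin{proof}
Put $M=m+1$ and $U_t=\D_{t-h}U$, with $U_t=0$ for $t<h$. Identify a pair $(\partial^\alpha y_i,t)$, where $|\alpha|\leqslant t$, with the point $(t-|\alpha|,\alpha)$ of the $i$-th copy of $\N^M$, and call $t$ its degree. The pairs $(v,t)$ with $v$ a leader of $U_t$ form an up-set.

A basis of $U$, with $q$ elements, gives surjections $\D_t^q\to U_{t+h}$. The pairs $(v,t)$ with $v$ a leader of the kernel form an up-set in $q$ further copies of $\N^M$. In these copies, we give $(v,t)$ the degree $t+h$. Let $H$ be the union of the two up-sets, in $p=N+q$ copies of $\N^M$. The number of points of degree $t$ outside $H$ is
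\[
(\dim L_t-\dim U_t)+\dim U_t=N\tbinom{t+m}{m}.
\]
It suffices to show that $H$ is generated in degree at most $\lambda$.

For $j\geqslant h$, let $H_j$ be generated by the points of $H$ of degree at most $j$, and suppose $H_j\neq H$. Let $d$ be the largest dimension of a cone outside $H_j$ that meets $H$, and let $e$ be the number of such cones of dimension $d$. The number $\delta(t)$ of points of $H\setminus H_j$ of degree at most $t$ is asymptotic to $et^d/d!$.

On the other hand, $\delta(t)$ is the number of points of degree at most $t$ in the cones outside $H_j$, minus $N\binom{t+M}{M}$. So, for $t\geqslant(M+1)j$, it is a polynomial with coefficients of absolute value at most $(2pj)^{O(M^2)}$. If one of the $e$ cones has no point of $H$ of degree at most $t$, then
\[
\delta(t)\leqslant(e-1)\tbinom{t+d}{d}+p(j+1)^M\tbinom{t+d-1}{d-1},
\]
where the last term is absent if $d=0$. This inequality fails for some $t=j'\leqslant(2pj)^{O(M^2)}$. Hence $H_{j'}$ meets all $e$ cones, and $H\setminus H_{j'}$ has dimension less than $d$.

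Starting from $j=h$, at most $M+1$ repetitions give $H_j=H$. Since $p\leqslant(2Nh)^{O(M)}$, the lemma follows.
\end{proof}

\subsection{Charts and an intersection lemma}

Let $V\subset J_h$ be irreducible. Its \emph{leaders} are the coordinates that are algebraic on $V$ over the lower ones. For a leader $v$, let $f_v$ be the irreducible polynomial relating $v$ to the lower non-leaders. Then $\deg f_v\leqslant\deg V$, and
\[
S_V=\prod_v\partial f_v/\partial v
\]
does not vanish identically on $V$. At a point of $V$ where $S_V\neq0$, the $f_v$ have independent differentials. So $V$ is smooth there, and the $f_v$ generate its ideal locally.

We call $V$ a \emph{kernel} if $\partial_if_v$ vanishes on $V$ for all $i$ and all leaders $v$ of order less than $h$. Equivalently, each $\partial_i$ maps $I(V)\cap K[J_{h-1}]$ into $I(V)$. This means that the function field of $V$ is a differential kernel in the sense of~\cite{GL}.

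\begin{theorem}[{\cite[Theorem~4.3]{Pierce}, \cite[Section~3]{GL}}]\label{thm:pierce}
Let $h>0$ be even, and let $V\subset J_h$ be a kernel whose leaders are generated in order at most $h/2$. Then there is $z\in\U^N$ such that $z_h$ is generic in $V$ and $E(z)$ is generated by the leaders of $V$.
\end{theorem}

\begin{definition}[Charts]
In the situation of Theorem~\ref{thm:pierce}:
\begin{itemize}
\item The variety $Y=\Loc(z)$, together with $V$, is called a \emph{chart}. We put $\omega_Y=\omega_z$ and $E(Y)=E(z)$. The \emph{size} of $Y$ is $\max(h,N,\deg V)$.
\item The \emph{equations} of $Y$ are the $f_v$, together with finitely many polynomials of degree at most $\deg V$ that define $V$.
\item We put $Y^\circ=\{u\in\U^N\mid u_h\in V,\ S_V(u)\neq0\}$.
\item A point $u$ is \emph{$d$-near} $Y$ if $u\in Y^\circ$ and $\deg(\omega_Y-\omega_u)\leqslant d$.
\end{itemize}
\end{definition}

For $t\geqslant h$, let $Y_t\subset J_t$ be the locus of $z_t$. Over $V\cap\{S_V\neq0\}$, impose one equation $\theta f_v=0$ for each leader $\theta v$ of order in $(h,t]$. Each equation can be solved for its leader. The resulting variety $Y_t^\circ$ is the product of $V\cap\{S_V\neq0\}$ with an affine space. It contains $z_t$ and has the same dimension as $Y_t$, so $Y_t^\circ=Y_t\cap\{S_V\neq0\}$. We conclude the following.
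\begin{itemize}
\item We have $Y^\circ\subset Y$, and $Y_t^\circ$ is smooth.
\item For large $j\leqslant t$, the fibers of $Y_t^\circ\to Y_j^\circ$ have dimension $\omega_Y(t)-\omega_Y(j)$.
\item If $u$ is $d$-near $Y$ and $d\geqslant0$, then the equations of $Y$ are $d$-tight at $u$, because the $d_u\theta f_v$ have the leaders $E(Y)$.
\item If a point satisfies the equations of $Y$ and specializes to a point that is $d$-near $Y$, then it is itself $d$-near $Y$.
\end{itemize}
Every irreducible differential variety is a chart for all large even $h$.

\begin{lemma}[Intersection lemma]\label{lem:intersection}
Let $d\geqslant-1$. Let $R$, $Y$, $Y'$ be charts, and let $\pi,\pi'$ be projections with $\pi(R)\subset Y$ and $\pi'(R)\subset Y'$. Suppose that $e\in R^\circ$, that $a=\pi(e)$ is $d$-near $Y$, and that $b=\pi'(e)$ is $d$-near $Y'$. Then some point $e'$ that is $d$-near $R$ satisfies
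\[
\Loc(\pi(e'))=\Loc(a),\qquad\Loc(\pi'(e'))=\Loc(b).
\]
\end{lemma}

\begin{proof}
Let $I$ be the ideal generated by $I(R)$, $I(a)$, and $I(b)$. Choose a minimal prime $P$ over $I$ with $P\subset I(e)$. It is a differential ideal. Let $e'$ be its generic zero. Then $e'\in R^\circ$, and the projections of $e'$ have the required loci. We may therefore assume that $e=e'$.

Let $W_t\subset J_t$ be the zero set of the elements of order at most $t$ of the three ideals. For large $t$, both $Y_t$ and the locus of $a_t$ are smooth at $a_t$. So the latter is cut out locally in $Y_t$ by $\omega_Y(t)-\omega_a(t)$ equations. The same holds for $b$. Krull's theorem gives
\begin{equation}\label{eq:krull}
\dim_{e_t}W_t\geqslant\omega_R(t)-\bigl(\omega_Y(t)-\omega_a(t)\bigr)-\bigl(\omega_{Y'}(t)-\omega_b(t)\bigr).
\end{equation}

Regard $\Loc(e)$ as a chart, with equations $\Lambda$. Since $P$ is minimal over $I$, there are $Q\notin P$ and $k\geqslant1$ such that $Qg^k\in I$ for all $g\in\Lambda$. Choose $h$ so that these memberships use only polynomials of order at most $h$. Let $j$ be large and put $t=h+kj$.

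Extend a point of $W_t$ with $Q\neq0$ arbitrarily to a homomorphism $\phi$. For $g\in\Lambda$, we have $\nu_\phi(Qg^k)>kj$, hence $\nu_\phi(g)>j$. So, near $e_t$, the image of $W_t$ in $J_j$ lies in the locus of $e_j$. The fibers lie in those of $R_t^\circ\to R_j^\circ$. Therefore
\[
\dim_{e_t}W_t\leqslant\omega_e(j)+\omega_R(t)-\omega_R(j).
\]
Comparing with~\eqref{eq:krull}, we obtain
\[
0\leqslant\omega_R(j)-\omega_e(j)\leqslant(\omega_Y-\omega_a)(h+kj)+(\omega_{Y'}-\omega_b)(h+kj).
\]
The right-hand side has degree at most $d$ in $j$.
\end{proof}

We have no bound on $h$ and $k$ in this proof, and none is needed, because the conclusion concerns only the degree of a polynomial.

\subsection{Bounds}

\begin{proposition}\label{prop:charts}
Let $0\leqslant d\leqslant m$ and $c\geqslant\max(N,m,2)$. Let $G$ be a system of order and degree at most $c$. There is a set of $\ll_{d+2}c$ charts of size $\ll_{d+2}c$, contained in the variety of $G$, with the following property. For every $u$ at which $G$ is $d$-tight, one of these charts $Z$ satisfies:
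\begin{enumerate}
\item $u\in Z^\circ$;
\item for every projection $\pi$, the closure of $\pi(Z)$ is a chart $Y$ of size $\ll_{d+2}c$, determined by $Z$ and $\pi$, and $\pi(u)\in Y^\circ$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\kappa=3\mu+1$. Choose an even $h_0\geqslant\max(\kappa,(2Nc)^\mu)$ that is elementary in $c$, and put $h_{i+1}=h_i^\kappa$. Then $(2Nh_i)^\mu\leqslant h_{i+1}/2$. Let $T\ll_{d+2}c$ be the bound of Lemma~\ref{lem:window}, and put $M=\dim J_T$.

Apply the following procedure to each component $V$ of the zero set of $G$ in $J_T$.
\begin{itemize}
\item If $V$ is not a kernel, intersect it with a hypersurface $\partial_if_v=0$ that does not contain it.
\item If $V$ is a kernel, record it, and intersect it with the hypersurface $\prod_\pi S_{\overline{\pi(V)}}=0$, where $\pi$ runs over all projections, including the identity.
\item In both cases, repeat with each component of the intersection.
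\end{itemize}
The dimension drops at each step, and the hypersurfaces have degree at most $2^NM\deg V$. So the degrees of the recorded kernels add up to at most $(2c)^{2^{O(M)}}$, which is $\ll_{d+2}c$. If $u$ is a zero of $G$, then $u_T$ lies on a recorded kernel $V$ with $S_{\overline{\pi(V)}}(\pi(u))\neq0$ for all $\pi$.

For $h\leqslant T$, let $V_h$ be the closure of the image of $V$ in $J_h$. It is a kernel, with the same polynomials $f_v$ for $\ord v\leqslant h$. Let $E$ be the up-set generated by the leaders of $V$, and define $E_i$ as in Lemma~\ref{lem:window}. Since $S_V(u)\neq0$, we have $E\subset E(u)$.

The polynomials $\theta g$ with $g\in G$ and $\ord\theta\leqslant h_0-c$ vanish on $V_{h_0}$. So their differentials at $u$ lie in the span of the $d_uf_v$ with $\ord v\leqslant h_0$. By Lemma~\ref{lem:linear}, $E_0$ contains all leaders of $\D\,d_uG$. If $G$ is $d$-tight at $u$, it follows that $E\setminus E_0$ has dimension at most $d$. Lemma~\ref{lem:window} gives $i$ with $E_i=E_{i+1}$ and $h:=h_{i+1}\leqslant T$. Thus $V_h$ defines a chart $Z$, contained in the variety of $G$, with $u\in Z^\circ$. We take all charts that arise in this way.

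Let $z$ be generic in $Z$. The module $\mathcal N(z)$ is generated in order at most $h_i$. Apply Lemma~\ref{lem:linear} to it with the ranking that puts all terms of the unknowns forgotten by $\pi$ above all other terms and keeps the usual order within each group. This shows that $E(\pi(z))$ is generated in order at most $(2Nh_i)^\mu\leqslant h/2$. Hence $\overline{\pi(V_h)}$ defines a chart $Y$ with generic point $\pi(z)$. By the choice of $V$, we have $\pi(u)\in Y^\circ$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:components}]
Passing to the algebraic closure of the ground field does not decrease the number of components. Apply Proposition~\ref{prop:charts} with $d=m$. The generic point of a component lies in one of the charts, so the component equals that chart.
\end{proof}

We also need the effective differential Nullstellensatz of~\cite{GKO}. We include a proof in order to have it in the present normalization.

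\begin{lemma}\label{lem:nss}
Let $G$ and $c$ be as in Proposition~\ref{prop:charts}. If $G$ has no zero in $\U^N$, then $1\in\langle G\rangle^{(B)}$ for some $B\ll_{m+2}c$.
\end{lemma}

\begin{proof}
Take $T$ and $M$ as in the previous proof, with $d=m$. The zero set of $G$ in $J_T$ contains no kernel, since Lemma~\ref{lem:window} and Theorem~\ref{thm:pierce} would then produce a zero of $G$. If $1\notin\langle G\rangle^{(B)}$, there is a homomorphism $\phi$ with $\nu_\phi>B$ on $G$.

Suppose that $\nu_\phi\geqslant\beta>0$ on a set of polynomials on $J_T$ of degree at most $D$, where $D\geqslant3$, whose zero set lies in that of $G$. Then $\nu_\phi\geqslant\beta/D^M$ on the radical of the ideal they generate. In particular, this ideal is proper. It has at most $D^M$ components, so $\nu_\phi\geqslant\beta/D^{2M}$ on the ideal of one component $V$. Since $V$ is not a kernel, we can add to its equations some $\partial_if_v$ that does not vanish on it. The new system has degree at most $D^M$, its zero set has smaller dimension, and $\nu_\phi\geqslant\beta/D^{2M}-1$ on it.

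For a suitable $B$ that is elementary in $M$ and $c$, the lower bound on $\nu_\phi$ stays positive through $M+1$ such steps. By then the zero set is empty, which is a contradiction.
\end{proof}

\section{Upper bound for delay PDEs}\label{sec:upper}

\subsection{Paths and chains}

Let $F\subset k[\bm x_t,\bm y_s]$ be as in~\eqref{eq:elim}. Embed the fraction field of $k[\bm x_\infty]$ in an algebraically closed $\Delta$-$\sigma$-field $K$ on which $\sigma$ is an automorphism; see~\cite[Section~6.2]{LOPS2}. By quantifier elimination and homogeneity, $\sigma$ extends to a differential automorphism of $\U$.

Put $n=rs$. A \emph{vertex} is a point of $\U^n$, viewed as $s$ consecutive values of $\bm y$. Let $X\subset\U^{2n}$ consist of the pairs of vertices that overlap in $s-1$ values and whose $s+1$ values satisfy $F$.

\begin{definition}[Paths]
\begin{itemize}
\item[]
\item A \emph{path} of length $\ell$ is a sequence $a=(a_0,\ldots,a_\ell)$ of vertices with $(a_i,a_{i+1})\in\sigma^i(X)$ for all $i<\ell$. These conditions are the \emph{path equations}.
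\item We put $a[i,j]=\sigma^{-i}(a_i,\ldots,a_j)$, which is again a path, and $a[i]=\sigma^{-i}(a_i)$.
\item Given \emph{marks} $0=i_0<\ldots<i_p=\ell$, we call the $a[i_{j-1},i_j]$ the \emph{pieces} and the $a[i_j]$ the \emph{marked vertices}.
\item A marked path is \emph{free} if, for $0<j<p$, the fields $K\langle a_0,\ldots,a_{i_j}\rangle$ and $K\langle a_{i_j},\ldots,a_{i_{j+1}}\rangle$ are algebraically independent over $K\langle a_{i_j}\rangle$.
\end{itemize}
\end{definition}

Paths of length $\ell$ correspond to differential solutions of $\{\sigma^i(F)\mid i<\ell\}$.

\begin{lemma}\label{lem:glue}
Let $b^1,b^2,\ldots$ be paths of positive lengths $\ell_1,\ell_2,\ldots$ such that $\Loc(b^j[\ell_j])=\Loc(b^{j+1}[0])$ for all $j$. Then there is a free marked path whose $j$-th piece has the same locus as $b^j$. In particular, if there is no infinite path, then the vertices $a[i]$ of any path $a$ have distinct loci.
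\end{lemma}

\begin{proof}
Suppose the path has been built up to the mark $i=i_{j-1}$. The first vertex of $\sigma^i(b^j)$ has the same locus as $a_i$. So some conjugate of $\sigma^i(b^j)$ over $K$ starts at $a_i$. Choose such a conjugate that is independent of $a_0,\ldots,a_i$ over $K\langle a_i\rangle$, and append it. For the last assertion, if $a[i]$ and $a[j]$ have the same locus and $i<j$, glue infinitely many copies of $a[i,j]$.
\end{proof}

\begin{definition}[Atlases and chains]
\begin{itemize}
\item[]
\item An \emph{atlas} is a finite set of charts, each consisting of paths of some fixed length, possibly zero. Its \emph{size} is the maximum of its cardinality, the sizes of its charts, and $m+n+1$.
\item A \emph{$d$-chain of length $p$} for an atlas is a marked path with $p$ pieces, in which each piece and each marked vertex is $d$-near some chart of the atlas.
\item The \emph{equations of a chain} are the path equations and the equations of these charts, each moved to its position by the appropriate power of $\sigma$.
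\item For a vertex $a$ with $\omega_a=\sum_ic_i\binom{t+i}{i}$, we put $\tau_d(a)=(c_m,\ldots,c_d)$. These tuples are ordered lexicographically.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:tight}
For $d\geqslant0$, the equations $G$ of a free $d$-chain $u$ are $d$-tight at $u$.
\end{lemma}

\begin{proof}
Let $e_j=(u_{i_{j-1}},\ldots,u_{i_j})$. Choose a transcendence basis of $K\langle e_1\rangle$ over $K$. For each $j>1$, add a transcendence basis of $K\langle e_j\rangle$ over $K\langle u_{i_{j-1}}\rangle$. By freeness, the result is a transcendence basis of $K\langle u\rangle$. Its differentials span $L/\sum_j\mathcal N(e_j)$. Hence $\mathcal N(u)=\sum_j\mathcal N(e_j)$.

If $G_j\subset G$ are the equations of the chart of $e_j$, then $\mathcal N(u)/\D\,d_uG$ is a quotient of $\bigoplus_j\mathcal N(e_j)/\D\,d_{e_j}G_j$. Each summand has dimension at most $d$.
\end{proof}

\subsection{Lengths of chains}

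The next lemma passes from $d$ to $d-1$. Its first step is the argument of~\cite{OPS,LOPS1,LOPS2}, applied to $\tau_d$ in place of the whole Kolchin polynomial.

\begin{lemma}\label{lem:refine}
Let $0\leqslant d\leqslant m$, and let $\mathcal A$ be an atlas of size at most $P$. There is an atlas $\mathcal A'$ of size $\ll_{d+2}P$ with the following property. Suppose that, for some $\tau$ and $p\geqslant1$:
\begin{itemize}
\item every $d$-chain for $\mathcal A$ of length $P$ has a marked vertex with $\tau_d\leqslant\tau$;
\item some $d$-chain for $\mathcal A$ of length $(P+1)(p+1)$ has $\tau_d\geqslant\tau$ at all its marked vertices.
\end{itemize}
Then there is a $(d-1)$-chain for $\mathcal A'$ of length $p$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:glue}, we may assume that the long chain is free. Its subchains, moved to position zero by a power of $\sigma$, are then free $d$-chains.

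\emph{Step 1: choosing vertices.} Split off $p+1$ consecutive subchains of length $P$ with disjoint sets of marks. Let $u$ be one of them. By Lemma~\ref{lem:tight}, Proposition~\ref{prop:charts} applies to its equations and gives a chart $Z$ with $u\in Z^\circ$.

A generic point $z$ of $Z$ satisfies the same equations and specializes to $u$. So $z$ is a $d$-chain with the same marks. Hence some mark $i$ satisfies
\[
\tau_d(z[i])\leqslant\tau\leqslant\tau_d(u[i]).
\]
Since $z[i]$ specializes to $u[i]$, equality holds throughout. By part~(2) of Proposition~\ref{prop:charts}, $Y=\Loc(z[i])$ is a chart of size $\ll_{d+2}P$ with $u[i]\in Y^\circ$. Thus $u[i]$ is $(d-1)$-near $Y$. We choose one such vertex in each of the $p+1$ subchains.

\emph{Step 2: replacing the segments between them.} Let $e$ be the subchain between two consecutive chosen vertices. It has at most $2P+1$ pieces. Add to its equations those of the two charts found in Step~1 for its ends, moved to their positions. The resulting system is $d$-tight at $e$. Proposition~\ref{prop:charts} gives a chart $R$, consisting of paths, with $e\in R^\circ$.

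The ends of a generic point of $R$ satisfy the equations of the two end charts and specialize to the ends of $e$. So $R$ projects into these two charts. Lemma~\ref{lem:intersection}, applied with $d-1$, gives a path $e'$ that is $(d-1)$-near $R$ and whose ends have the same loci as those of $e$.

\emph{Step 3: gluing.} Let $\mathcal A'$ consist of all charts $Y$ and $R$ that can arise in Steps~1 and~2. Gluing the $p$ paths $e'$ gives a $(d-1)$-chain for $\mathcal A'$.

In Step~1, there are at most $P^{2P+1}$ possible systems, each of size elementary in $P$. So the number and the sizes of the charts $Y$ are $\ll_{d+2}P$. The same then holds for the systems in Step~2, and hence for the charts $R$.
\end{proof}

\begin{proposition}\label{prop:length}
There is an absolute constant $C$ such that the following holds whenever there is no infinite path. Let $\mathcal A$ be an atlas of size at most $c$.
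\begin{enumerate}
\item For $-1\leqslant d\leqslant m$, every $d$-chain for $\mathcal A$ has length less than $A_{d+3}^{(C)}(c)$.
\item If $d\geqslant0$ and $\tau_d$ takes at most $q$ values on the vertices that are $d$-near charts of $\mathcal A$, then every $d$-chain has length less than $A_{d+2}^{(2Cq)}(c)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $d$. The marked vertices of a $(-1)$-chain are generic points of charts. They have distinct loci by Lemma~\ref{lem:glue}, so there are at most $c$ of them.

Let $d\geqslant0$, and list the possible values of $\tau_d$ as $\tau^1>\ldots>\tau^q$. We define numbers $P_j$ such that every $d$-chain of length $P_j$ has a marked vertex whose value is not among $\tau^1,\ldots,\tau^j$. Take $P_0=c$.

Given $P=P_{j-1}$, apply Lemma~\ref{lem:refine} with $\tau=\tau^j$. The new atlas has size at most $c'=A_{d+2}^{(C_1)}(P)$, where $C_1$ is absolute. By the inductive hypothesis, it has no $(d-1)$-chain of length $p=A_{d+2}^{(C)}(c')$. So we may take
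\[
P_j=(P+1)(p+1)\leqslant A_{d+2}^{(2C)}(P),
\]
provided that $C\geqslant C_1+2$. There is no $d$-chain of length $P_q$, which proves~(2).

If a vertex $a$ is $d$-near $Y$, then $\tau_d(a)$ is determined by $Y$ and the number of $d$-dimensional cones outside $E(Y)$ that meet $E(a)$. Thus $q\leqslant c\,(c(c+1)^c+1)$. Now~(1) follows from~(2) and~\eqref{eq:absorb}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Only the implication from left to right in~\eqref{eq:elim} needs proof. Its left-hand side says that $F$ is inconsistent over the fraction field of $k[\bm x_\infty]$. So there is no infinite path.

Apply Proposition~\ref{prop:charts} to $X$ with $d=m$, and add the chart $\U^n$. This gives an atlas of size $c\ll_{m+2}m+n+1$. Every path, with all of its vertices marked, is an $m$-chain for this atlas. The function $\tau_m$ takes only the values $0,\ldots,n$. By Proposition~\ref{prop:length}(2), there is no path of length
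\[
\ell=A_{m+2}^{(2C(n+1))}(c).
\]

Hence the differential system $\{\sigma^i(F)\mid i<\ell\}$, in $r(\ell+s)$ unknowns, has no zero. Lemma~\ref{lem:nss} gives $B$ with $\ell\leqslant B\ll_{m+2}\ell$ such that $1\in\langle\sigma^i(F)\mid i<\ell\rangle^{(B)}$ over $K$. By linear algebra, this also holds over the fraction field of $k[\bm x_{B+t}]$. Clearing denominators gives the right-hand side of~\eqref{eq:elim}. Finally, for an absolute constant $C'$,
\[
B\leqslant A_{m+2}^{(C'n)}(m+n+1)\leqslant A_{m+3}\bigl(C'(n+m)\bigr).\qedhere
\]
\end{proof}

\section{Lower bound for delay PDEs}\label{sec:lower}

\subsection{Programs}

In this section, $\mathcal K$ denotes any $\Delta$-field with chosen elements $\xi_1,\ldots,\xi_m$ such that $\partial_i\xi_j=\delta_{ij}$.

\begin{definition}[Programs]
A \emph{program} is a finite directed graph with an entry vertex, an exit vertex, and finitely many \emph{registers}, one of which is the input. Each edge is of one of two kinds.
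\begin{itemize}
\item An ordinary edge carries equations over $\Q$ of degree at most $2$. They involve the $\xi_j$, the old values of the registers, the first derivatives of these values, and the new values.
\item An edge $\call(w)$ can be traversed exactly when the register $w$ holds an element of $\N$. It changes no register.
\end{itemize}
A \emph{state} is a vertex together with values in $\mathcal K$ for the registers. A \emph{run} is a sequence of states joined by edges whose conditions hold. The \emph{size} $|\Gamma|$ of a program $\Gamma$ is the number of its edges and registers.
\end{definition}

We describe programs by assignments, guesses, and tests. Registers that are not mentioned keep their values, and a failed test blocks the run. The instruction ``repeat'' repeats a block any number of times.

\begin{definition}
\begin{itemize}
\item[]
\item A program is \emph{terminating} if it has no infinite run, from any state and over any $\mathcal K$.
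\item It is \emph{sound} if it is terminating and every run from the entry to the exit starts with an input in $\N$.
\item It has \emph{gain $f$ in $k$ variables} if the following holds for all integers $T\geqslant1$ and $0\leqslant c\leqslant f(T)$. There is a run from the entry, with input $c$ and all other registers zero, to the exit, in which all values lie in $\Q[\xi_1,\ldots,\xi_k]$ and all calls have arguments at most $T$.
\end{itemize}
\end{definition}

The composition $\Gamma[\Gamma']$ uses one copy of $\Gamma'$, on new registers, and a new \emph{return register}. Each call edge of $\Gamma$ is replaced by two edges. The first stores the number of the call edge in the return register, loads the argument as the input of $\Gamma'$, sets the other registers of $\Gamma'$ to zero, and enters $\Gamma'$. The second leads from the exit of $\Gamma'$ to the endpoint of the call edge and tests the stored number. Thus $|\Gamma[\Gamma']|\leqslant|\Gamma'|+3|\Gamma|$.

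Suppose that $\Gamma'$ is sound. A run of $\Gamma[\Gamma']$ cannot stay in $\Gamma'$ forever, and every complete pass through $\Gamma'$ has its argument in $\N$. So, after an initial segment inside $\Gamma'$, the run follows a run of $\Gamma$. Hence $\Gamma[\Gamma']$ is terminating or sound whenever $\Gamma$ is. Gains compose. We put $\Gamma^{(1)}=\Gamma$ and $\Gamma^{(N+1)}=\Gamma[\Gamma^{(N)}]$.

\begin{lemma}\label{lem:stack}
For $0\leqslant k\leqslant m$, there is a sound program $\Gamma_k$ of size $2^{O(k+1)}$ with gain $A_{k+2}$ in $k$ variables.
\end{lemma}

\begin{proof}
The program $\Gamma_0$, with input $c$, is
\begin{quote}
guess $j$; repeat $\{j:=j-1$; $\call(j)$; either $c:=c/2$ or $c:=(c-1)/2\}$; test $c=0$.
\end{quote}
Each pass lowers $j$ and checks that $j\in\N$, so $\Gamma_0$ terminates. It reaches the exit only on inputs in $\N$. Guessing $j=T+1$ shows that it has gain $2^T$.

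Now let $k<m$, and put $\Gamma=\Gamma_k$, $\xi=\xi_{k+1}$, and $\partial=\partial_{k+1}$. The program $\Gamma_{k+1}$ will guess $N$ and simulate $\Gamma^{(N)}$. Let $w$ be the tuple of registers of $\Gamma$ together with a return register. We call a value of $w$ a \emph{frame}. We add a tuple $P$ of registers of the same length, registers $i$ and $N$, and scratch registers. Define the block \textsc{Check} by
\begin{quote}
$\call(i)$; $\call(N-1-i)$; $j:=i$; $Q:=P$;\\
repeat $\{j:=j-1$; $\call(j)$; $Q:=\partial Q\}$; test $j=0$ and $Q=0$.
\end{quote}
It terminates from every state. A complete pass through it certifies that $i$ and $N$ are integers with $0\leqslant i<N$ and that $\partial^iP=0$. The last condition says that $P$ is a polynomial in $\xi$ of degree less than $i$ with coefficients in $\ker\partial$. These coefficients are unique, and they represent the $i$ suspended frames of $\Gamma^{(N)}$, the most recent being the constant term.

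The program $\Gamma_{k+1}$ guesses $N$, sets $i:=0$ and $P:=0$, and runs $\Gamma$ with two changes.
\begin{itemize}
\item At a call edge with argument $a$, it runs \textsc{Check} and does one of the following.
\begin{itemize}
\item It tests $i=N-1$, performs $\call(a)$, and goes to the endpoint of the edge.
\item It stores the number of the edge in the return register and tests $\partial w=0$. It sets $P:=\xi P+w$ and $i:=i+1$, and it reinitializes $w$ with input $a$. It then runs \textsc{Check} and goes to the entry of $\Gamma$.
\end{itemize}
\item At the exit of $\Gamma$, it runs \textsc{Check} and does one of the following.
\begin{itemize}
\item It tests $i=0$ and exits.
\item It guesses $P'$ and $w'$ with $P=\xi P'+w'$ and $\partial w'=0$. It sets $P:=P'$, $w:=w'$, and $i:=i-1$. It then runs \textsc{Check} and goes to the endpoint of the edge named in the return register.
\end{itemize}
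\end{itemize}
The size of this program is $O(|\Gamma|)$.

After any complete pass through \textsc{Check}, the state encodes a state of $\Gamma^{(N)}$ in which the copy at depth $i$ is active. The registers of deeper copies are irrelevant, since they are reset before use. From then on, $N$ is fixed and the run follows a run of $\Gamma^{(N)}$. Indeed, the only guess that could depart from such a run is the one made at a return. There, the second \textsc{Check} forces $P'$ to be a polynomial in $\xi$, so $w'$ is the constant term of $P$.

Since $\Gamma$ and \textsc{Check} terminate, an infinite run would contain a complete pass through \textsc{Check}. It would therefore give an infinite run of $\Gamma^{(N)}$, which is impossible. A run from the entry to the exit follows such a run of $\Gamma^{(N)}$, so its input is in $\N$. Thus $\Gamma_{k+1}$ is sound.

For the gain, guess $N=T$. The runs that witness the gain $A_{k+2}^{(T)}$ of $\Gamma^{(T)}$ have values in $\Q[\xi_1,\ldots,\xi_k]\subset\ker\partial$, so they can be simulated. The calls inside \textsc{Check} have arguments less than $T$. Hence the gain is $A_{k+2}^{(T)}(T)=A_{k+3}(T)$, in $k+1$ variables.
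\end{proof}

For $n\geqslant1$, let $\Theta_n$ consist of $n+1$ parallel edges, which test whether the input equals $0,\ldots,n$, respectively. The program
\[
\Pi_{m,n}=\Gamma_m^{(n)}[\Theta_n]
\]
is sound, has no call edges, and has size at most $2^{O(m+1)}n$. It can reach the exit on every input in $\N$ up to $A_{m+2}^{(n)}(n)=A_{m+3}(n)$.

\subsection{From programs to equations}

\begin{lemma}\label{lem:encode}
To a program $\Gamma$ without call edges one can associate a system $H$ over $\Q$, of degree at most $3$ and of order at most $1$ in each of $\Delta$ and $\sigma$, in at most $|\Gamma|+m$ unknowns, such that:
\begin{enumerate}
\item $H$ is consistent if and only if $\Gamma$ has an infinite run;
\item a run with $\ell$ edges gives a differential solution of $\{\sigma^i(H)\mid i\leqslant\ell-2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The unknowns are the registers, $\xi_1,\ldots,\xi_m$, and one unknown $z_e$ for each edge $e$. The new value of a register $w$ is written as $\sigma w$. The equations are
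\[
\sigma\xi_j=\xi_j,\qquad\partial_i\xi_j=\delta_{ij},\qquad\sum_ez_e=1,\qquad z_e\,g=0,\qquad z_e\,\sigma z_{e'}=0,
\]
where $g$ runs over the equations of $e$, and $e'$ runs over the edges that do not start at the endpoint of $e$.

A run gives a solution in which $z_e$ indicates the edge being traversed. Conversely, given a solution in sequences over a differential field, choose at each time an edge $e$ with $z_e\neq0$. These edges form an infinite run.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Put $n=\lfloor rs/C^{m+1}\rfloor$. Since $A_{m+3}(0)=0$, we may assume that $n\geqslant1$. Compose the terminating program
\begin{quote}
guess $j$; repeat $\{j:=j-1$; $\call(j)\}$
\end{quote}
with $\Pi_{m,n}$. The result is terminating and has a run with at least $A_{m+3}(n)+2$ edges. Its system $H$ is inconsistent, but $\{\sigma^i(H)\mid i\leqslant A_{m+3}(n)\}$ has a differential solution. For large $C$, the system $H$ has at most $rs/4$ unknowns.

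It remains to fit $H$ into $r$ unknowns. Put $p=\lfloor(s+1)/2\rfloor$, so that $(r-1)p\geqslant rs/4$. Replace the unknowns of $H$ by distinct $\sigma^jy_i$ with $i<r$ and $0\leqslant j<p$, and replace their shifts by the corresponding $\sigma^{j+p}y_i$. Call the result $H'$, and put
\[
F=\{y_r\,g\mid g\in H'\}\cup\{y_r+\sigma y_r+\ldots+\sigma^{p-1}y_r-1\}.
\]
Then $F\subset\Q[\bm y_s]$ and $\deg F\leqslant4\leqslant s$.

In a sequence solution of $F$, the sequence $y_r$ has period $p$ and is not zero. Reading the other sequences in blocks of length $p$, from a position where $y_r\neq0$, would give a solution of $H$. So $F$ is inconsistent.

On the other hand, take the partial solution of $H$ above, and let $y_r$ be the indicator of the multiples of $p$. This shows that
\[
1\notin\langle\sigma^i(F)\mid i\in[0,A_{m+3}(n)]\rangle^{(\infty)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complexity}]
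Theorem~\ref{thm:main}(1) reduces consistency to the consistency of a polynomial system over $\Q$. This can be decided in time elementary in the bound and the length of the input. Since $2^{A_k(x)}\leqslant A_k(x+1)$ for $k\geqslant3$, both membership claims follow.

For hardness, consider a problem in $\mathbf F_{m+3}$. Counter machines simulate Turing machines with elementary overhead~\cite{Minsky}. So the problem is decided by a deterministic counter machine that halts on a given instance within $A_{m+3}(n)$ steps, where $n$ can be computed and written in unary in the time allowed for a reduction.

Consider the following program, which works in rounds. In each round, it loads the instance into the counters, guesses $j$, and simulates the machine, performing $j:=j-1$ and $\call(j)$ before each step. A counter $w$ is tested either by $w=0$ or by $ww'=1$ for a guessed $w'$. If the machine rejects, the program blocks. If it accepts, a new round begins. Compose this program with $\Pi_{m,n}$.

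If the machine accepts, the composition has an infinite run. Suppose that it rejects. From any state, the current round is finite because $j$ decreases in $\N$. The next round is a faithful simulation and therefore blocks. So there is no infinite run, and Lemma~\ref{lem:encode} completes the reduction.

For $\mathbf F_\omega$, use the same construction with $m=n$, where $n$ is a suitable primitive recursive function of the length of the instance.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CG} A.~Chistov and D.~Grigoriev. Complexity of a standard basis of a $D$-module. \emph{St.~Petersburg Math. J.}, 20:709--736, 2009.

\bibitem{Dube} T.~Dub\'e. The structure of polynomial ideals and Gr\"obner bases. \emph{SIAM J. Comput.}, 19:750--773, 1990.

\bibitem{GKO} R.~Gustavson, M.~Kondratieva, and A.~Ovchinnikov. New effective differential Nullstellensatz. \emph{Adv. Math.}, 290:1138--1158, 2016.

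\bibitem{GL} R.~Gustavson and O.~Le\'on S\'anchez. Effective bounds for the consistency of differential equations. \emph{J. Symbolic Comput.}, 89:41--72, 2018. arXiv:1601.02995.

\bibitem{Heintz} J.~Heintz. Definability and fast quantifier elimination in algebraically closed fields. \emph{Theoret. Comput. Sci.}, 24:239--277, 1983.

\bibitem{Hooper} P.~K. Hooper. The undecidability of the Turing machine immortality problem. \emph{J. Symbolic Logic}, 31:219--234, 1966.

\bibitem{Kollar} J.~Koll\'ar. Sharp effective Nullstellensatz. \emph{J. Amer. Math. Soc.}, 1:963--975, 1988.

\bibitem{LOPS1} W.~Li, A.~Ovchinnikov, G.~Pogudin, and T.~Scanlon. Elimination of unknowns for systems of algebraic differential-difference equations. \emph{Trans. Amer. Math. Soc.}, 374:303--326, 2021. arXiv:1812.11390.

\bibitem{LOPS2} W.~Li, A.~Ovchinnikov, G.~Pogudin, and T.~Scanlon. Algorithms yield upper bounds in differential algebra, 2020. arXiv:2005.01608.

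\bibitem{McAloon} K.~McAloon. Petri nets and large finite sets. \emph{Theoret. Comput. Sci.}, 32:173--183, 1984.

\bibitem{Minsky} M.~Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\bibitem{OPS} A.~Ovchinnikov, G.~Pogudin, and T.~Scanlon. Effective difference elimination and Nullstellensatz. \emph{J. Eur. Math. Soc.}, 22:2419--2452, 2020.

\bibitem{Pierce} D.~Pierce. Fields with several commuting derivations. \emph{J. Symbolic Logic}, 79:1--19, 2014.

\bibitem{PSW} G.~Pogudin, T.~Scanlon, and M.~Wibmer. Solving difference equations in sequences: universality and undecidability. \emph{Forum Math. Sigma}, 8:e33, 2020.

\bibitem{Schmitz} S.~Schmitz. Complexity hierarchies beyond Elementary. \emph{ACM Trans. Comput. Theory}, 8(1), Article~3, 2016.

\bibitem{Stockmeyer} L.~Stockmeyer. \emph{The Complexity of Decision Problems in Automata Theory and Logic}. PhD thesis, MIT, 1974.

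\end{thebibliography}
\end{document}
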